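\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Or}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Orbifold singularities and spherical space forms]
{Orbifold singularities and the spectrum of odd-dimensional spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a spherical space form of odd dimension $n\ge5$ whose
fundamental group is trivial or has even order. We prove that no
singular Riemannian orbifold has the same Laplace spectrum as $X$.
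Nothing is assumed about the topology, the curvature or the singular
strata of the orbifold. When the order is even, every orbifold
isospectral to $X$ is itself a spherical space form. For the round
sphere, the absence of singularities can be read from the spectrum on
forms of any one degree.

As an application, $\Sp^5$ and the projective spaces $\R P^n$, with
$n\ge5$ odd, are determined by their spectrum among all closed
Riemannian orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

A basic inverse problem for Riemannian orbifolds asks whether the
spectrum of the Laplacian detects singular points. Given a closed
Riemannian manifold $X$, one wants to know whether every orbifold
isospectral to $X$ is smooth.

The classical answers restrict the competing orbifold. Gordon and
Rossetti \cite{GR} showed that a singular orbifold and a manifold are not
isospectral if they have a common Riemannian cover. Dryden, Gordon,
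Greenwald and Webb \cite{DGGW} used the heat trace to rule out singular
strata of odd codimension. By \cite{GGK}, the spectra on functions and on
$1$-forms, taken together, detect singular sets of codimension at most
three. The difficulty with strata of even codimension is that they
contribute the same powers of $t$ to the heat trace as the curvature of
the regular part does. Some caution is needed even in constant
curvature: $\R P^{2m}$ has the same spectrum on $m$-forms as the quotient
of $\Sp^{2m}$ by a reflection \cite{GR}.

A related problem is to hear constant curvature. Among manifolds, Tanno
\cite{T} proved that the spectrum on functions detects constant positive
curvature in dimensions at most six. Patodi \cite{P} showed that the
spectra on $0$-, $1$- and $2$-forms together detect constant curvature
in every dimension. These arguments compare heat coefficients, so they
cannot be applied to an orbifold until its singularities have been
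excluded.

In this paper we treat odd-dimensional spherical space forms, with no
restriction on the competitor. From the heat trace we use only the
dimension and the volume. The remaining information comes from the
geodesic flow. It has been known since Duistermaat and Guillemin
\cite{DG} that clustering of the spectrum forces this flow to be
periodic. Among manifolds, this principle was recently used by Liu and
Xu \cite{LX} to characterize $\mathbb CP^n$ in the K\"ahler class, and in
\cite{RP} to characterize $\R P^n$, by means of the rigidity theorem of
Lin and Schmidt \cite{LS}. We follow the same general plan, and in
Section 2 we prove the version of the principle that is needed for
orbifolds.

In Section 3 we describe the orbifolds of odd dimension $n\ge5$ whose
geodesic flow has a prescribed period (Theorem \ref{structure}). The
deep ingredients are the theorem of Amann, Lange and Radeschi \cite{ALR}
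that such an orbifold is covered by a manifold, and the solution of
Berger's conjecture for spheres by Radeschi and Wilking \cite{RW}. We add
the observation that the period map on the cover is induced by a single
covering transformation. If this transformation is trivial, the volume
of the orbifold bounds the order of the covering group. If it is not, the
cover is round.

The last section contains the spectral results, all for odd $n\ge5$. We
show that an orbifold with the same spectrum on $p$-forms as $\Sp^n$,
for one value of $p$, is a smooth manifold (Theorem \ref{sphere}). We then
prove that an orbifold isospectral to a spherical space form with
fundamental group of even order is a smooth manifold of constant
curvature one (Theorem \ref{even}). In the opposite direction, we obtain
a large class of singular spherical orbifolds which are isospectral to
no Riemannian manifold (Theorem \ref{singular}).

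These results do not answer the question for every spherical space form.
Even dimensions, dimension three and nontrivial fundamental groups of
odd order are not covered. We also do not decide whether a manifold
isospectral to $\Sp^n$, $n\ge7$, must be round.

\section{Spectral clusters and periodic geodesic flows}

By a \emph{closed orbifold} we mean a compact connected effective
Riemannian orbifold without boundary; mirror points are allowed. For such
an orbifold $\Or$, we denote by $\Spec_p(\Or)$ the spectrum, with
multiplicities, of the Hodge Laplacian $\Delta$ on $p$-forms. The word
\emph{isospectral} refers to $p=0$. If $n=\dim\Or$, then (see
\cite{DGGW,GGK})
$$\sum_{\lambda\in\Spec_p(\Or)}e^{-t\lambda}\sim
\binom np\frac{\vol(\Or)}{(4\pi t)^{n/2}}\qquad\text{as }t\to0.$$
Hence $\Spec_p(\Or)$ determines the dimension and the volume.

Let $S\Or$ be the space of unit tangent vectors of $\Or$. In a chart,
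its points are the orbits of unit vectors under the local group. The
geodesic flows of the charts induce a continuous flow $\varphi_t$ on
$S\Or$.

\begin{definition}
Let $T>0$. We say that $\Or$ is $T$-periodic if $\varphi_T$ is the
identity of $S\Or$.
\end{definition}

The number $T$ need not be the least period.

\begin{proposition}\label{periodic}
Let $\Or$ be a closed orbifold and let $0\le p\le\dim\Or$. Suppose that,
for some $T>0$ and $\epsilon\in\{1,-1\}$,
\begin{equation}\label{cluster}
e^{iT\sqrt\lambda}=\epsilon+O(\lambda^{-1/2})
\qquad\text{as }\lambda\to\infty\text{ in }\Spec_p(\Or).
\end{equation}
Then $\Or$ is $T$-periodic.
\end{proposition}

\begin{proof}
By density, it suffices to prove that $\varphi_T(v)=v$ when $v$ is based
at a regular point. Take coordinates centred at this point, and let $\xi$
be the covector dual to $v$. Choose a nonzero smooth $p$-form $\psi$
supported in a small coordinate ball about the origin, and set,
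componentwise,
$$\psi_m(x)=m^{n/2}e^{i2^m x\cdot\xi}\,\psi(mx),\qquad
f=\sum_{m\ge1}\psi_m .$$
The series converges in $H^{-1}$, because
$\|\psi_m\|_{H^{-1}}=O(2^{-m})$. The form $f$ is smooth away from the
origin, and its Fourier transform decays rapidly outside every conic
neighbourhood of $\xi$. So its wave front set is contained in the ray
through $(0,\xi)$. Moreover $f\notin L^2$. Indeed, $\psi_m$ tends weakly
to zero in $L^2$, whereas $\langle f,\psi_m\rangle\to\|\psi\|^2$ for the
Euclidean inner product.

Let $(\phi_l)$ be an orthonormal basis of eigenforms, with eigenvalues
$\lambda_l$, and put $f_l=\langle f,\phi_l\rangle$. We have
$$\sum_l\frac{|f_l|^2}{1+\lambda_l}<\infty
\qquad\text{and}\qquad\sum_l|f_l|^2=\infty .$$
Consider the solution
$u(t)=\sum_l\cos(t\sqrt{\lambda_l})f_l\,\phi_l$ of the wave equation. The
numbers $\int_0^1\cos^2(t\sqrt{\lambda_l})\,dt$ are bounded away from
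zero, so
\begin{equation}\label{notL2}
u\notin L^2_{\rm loc}(\R\times\Or).
\end{equation}
On the other hand, \eqref{cluster} gives
\begin{equation}\label{L2}
u(\cdot+T)-\epsilon u\in L^2_{\rm loc}(\R\times\Or).
\end{equation}

In every chart, $u$ lifts to an invariant solution of
$(\partial_t^2+\Delta)u=0$ on a manifold. This operator has scalar real
principal symbol. Therefore the wave front set and the $L^2$ wave front
set of the lift consist of null covectors and are invariant under the
bicharacteristic flow (see \cite[Section 26.1]{H} and, for systems,
\cite{D}). We represent the ray through a null covector
$(t,x;\tau,\eta)$ by the triple
$(\operatorname{sign}\tau,\,t,\,-\eta^\sharp/\tau)$. The two wave front
sets then descend to subsets $\Sigma\supset\Sigma_0$ of
$\{+,-\}\times\R\times S\Or$, both invariant under
$$(\pm,t,w)\longmapsto(\pm,t+s,\varphi_s(w)),\qquad s\in\R .$$

For small $|t|$, the support of $u(t)$ stays in the regular part, by
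finite propagation speed. The usual description of the singularities of
the Cauchy problem shows that the only possible points of $\Sigma$ over
$t=0$ are $(-,0,v)$ and $(+,0,-v)$. By \eqref{notL2} and the invariance
under the flow, one of them lies in $\Sigma_0$. Since $u$ is even in $t$,
both do. Now \eqref{L2} gives $(-,T,v)\in\Sigma_0$, and hence
$(-,0,\varphi_{-T}(v))\in\Sigma$. Thus $\varphi_{-T}(v)=v$.
\end{proof}

\section{Periodic orbifolds of odd dimension}

From now on, $n\ge5$ is odd. We write $\Sp^n(r)$ for the round sphere of
radius $r$, and we put $\Sp^n=\Sp^n(1)$ and $\omega_n=\vol(\Sp^n)$.

\subsection{Known results and definitions}

\begin{definition}
A Zoll sphere of length $L$ is a Riemannian manifold, homeomorphic to a
sphere, on which every unit speed geodesic is periodic with least period
$L$.
\end{definition}

We shall use the following four theorems.

\begin{enumerate}
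\item[(A)] (Amann, Lange and Radeschi \cite{ALR}.) If all geodesics of a
closed orbifold of odd dimension are closed, then its universal orbifold
cover is a manifold.

\item[(B)] A closed simply connected manifold of odd dimension $n\ge5$,
all of whose geodesics are closed, is a Zoll sphere. Indeed, it has the
integral cohomology of a sphere by the theorems of Bott--Samelson and
McCleary (see \cite[Chapter 7]{Be} and the introduction of \cite{RW}).
It is therefore homeomorphic to a sphere. By Radeschi and Wilking
\cite{RW}, if all geodesics of a topological sphere of dimension at least
four are closed, then they have the same least period.

\item[(C)] (Weinstein \cite{W}, Yang \cite{Y}.) An $n$-dimensional Zoll
sphere of length $L$ has volume $(L/2\pi)^n\omega_n$.

\item[(D)] (Berger \cite{B}.) A closed $n$-manifold with injectivity
radius at least $\pi r$ has volume at least $r^n\omega_n$. Equality holds
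only for $\Sp^n(r)$.
\end{enumerate}

\subsection{The period map on the universal cover}

\begin{lemma}\label{deck}
Let $M$ be a complete connected Riemannian $n$-manifold, and let $G$ be a
discrete cocompact group of isometries such that $M/G$ is $T$-periodic.
Then there is $\sigma\in G$ such that $\varphi_T=d\sigma$ on the unit
tangent bundle $SM$. Moreover $\sigma^2=1$.
\end{lemma}

\begin{proof}
For $g\ne1$, the fixed set of $dg$ in $SM$ is the unit tangent bundle of
the fixed set of $g$ in $M$. Its components are closed submanifolds of
codimension at least two. These fixed sets form a locally finite family.
Hence the open set $U\subset SM$ on which $G$ acts freely is dense and
connected.

For $v\in U$, there is a unique $g_v\in G$ with $\varphi_T(v)=dg_v(v)$.
Since the action is proper, $v\mapsto g_v$ is locally constant. It thus
has a single value $\sigma$ on $U$, and $\varphi_T=d\sigma$ everywhere by
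continuity.

The map $v\mapsto-v$ commutes with $d\sigma$ and conjugates $\varphi_T$
to $\varphi_{-T}$. It follows that $\sigma=\sigma^{-1}$.
\end{proof}

The next lemma is a form of the known rigidity of Zoll metrics on real
projective spaces (compare \cite{Be,LS}). We include the short proof.

\begin{lemma}\label{round}
Let $M$ be an $n$-dimensional Zoll sphere of length $L$. If
$\varphi_{L/2}=d\sigma$ for an isometry $\sigma$, then $M$ is isometric
to $\Sp^n(L/2\pi)$ and $\sigma$ is the antipodal map.
\end{lemma}

\begin{proof}
Suppose first that $\sigma$ fixes a point $x$. The involution $d\sigma_x$
has a unit eigenvector $v$ with eigenvalue $\pm1$. Let $\gamma$ be the
geodesic with $\dot\gamma(0)=v$. If the eigenvalue is $1$, then $\gamma$
has period $L/2$, which is excluded. If it is $-1$, then
$\gamma(L/2-t)=\gamma(t)$, so $\dot\gamma(L/4)=0$, which is absurd. Hence
$$\delta:=\min_{x\in M}d(x,\sigma x)>0 .$$

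Let $\gamma:[0,\delta]\to M$ be a unit speed geodesic from a point $x$ to
$\sigma x$ which realizes this minimum. We have
$\dot\gamma(\delta)=d\sigma(\dot\gamma(0))$, since otherwise $\sigma$
would move the midpoint of $\gamma$ by less than $\delta$. This means that
$\varphi_\delta(\dot\gamma(0))=\varphi_{L/2}(\dot\gamma(0))$. Therefore
$\delta\in L/2+L\Z$, and $\delta\ge L/2$.

Every geodesic segment of length $L/2$ joins a point to its image under
$\sigma$, and is consequently minimizing. So the injectivity radius is at
least $L/2$. By (C), equality holds in (D) with $r=L/2\pi$. Thus $M$ is
round, and $\varphi_{L/2}$ is induced by the antipodal map.
\end{proof}

\begin{theorem}\label{structure}
Let $\Or$ be a $T$-periodic closed orbifold of odd dimension $n\ge5$.
Then $\Or=M/G$, where $G$ is a finite group of isometries of a manifold
$M$, and one of the following holds.
\begin{enumerate}
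\item[(i)] There is an integer $j\ge1$ such that $M$ is a Zoll sphere of
length $T/j$, and
$$\vol(\Or)=\Big(\frac T{2\pi j}\Big)^n\frac{\omega_n}{|G|}.$$
\item[(ii)] There is an odd integer $j\ge1$ such that
$M=\Sp^n\big(T/(\pi j)\big)$, and $G$ contains the antipodal map.
\end{enumerate}
\end{theorem}

\begin{proof}
By (A), we have $\Or=M/G$, where $M$ is a complete simply connected
manifold and $G$ is a discrete group of isometries. Let $\sigma$ be given
by Lemma \ref{deck}. Since $\sigma^2=1$, all geodesics of $M$ have period
$2T$. In particular $M$ is compact and $G$ is finite. By (B), $M$ is a
Zoll sphere of some length $L$, and $2T\in L\Z$.

If $\sigma=1$, then $T=jL$ for an integer $j$, and (i) follows from (C).
If $\sigma\ne1$, then $2T=jL$ with $j$ odd. In this case
$\varphi_{L/2}=\varphi_T=d\sigma$, and Lemma \ref{round} gives (ii).
\end{proof}

\section{Applications to spherical space forms}

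Put $c=(n-1)/2$, which is a positive integer.

\subsection{The round sphere}

For $0\le p\le n$, let $Q_p=\{p-1,p\}\cap\{0,\dots,n-1\}$. The nonzero
eigenvalues of $\Sp^n$ on $p$-forms are the numbers (see \cite{IT})
\begin{equation}\label{forms}
(k+c)^2-(c-q)^2,\qquad k\ge1,\quad q\in Q_p .
\end{equation}

\begin{theorem}\label{sphere}
Let $n\ge5$ be odd and let $0\le p\le n$. If a closed orbifold $\Or$
satisfies $\Spec_p(\Or)=\Spec_p(\Sp^n)$, then $\Or$ has no singular
point. More precisely, it is a Zoll sphere of length $2\pi$.
\end{theorem}

\begin{proof}
The orbifold has dimension $n$ and volume $\omega_n$. By \eqref{forms},
condition \eqref{cluster} holds with $T=2\pi$ and $\epsilon=1$. So
Proposition \ref{periodic} and Theorem \ref{structure} apply. In case (i),
the volume gives $j^n|G|=1$. Then $j=1$ and $G$ is trivial, as required.

In case (ii), the volume gives $(2/j)^n=|G|\ge2$. Hence $j=1$, and $\Or$
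is a quotient of $\Sp^n(2)$. Let $a=\max_{q\in Q_p}|c-q|$. We have
$a\ge1$, because $Q_p$ is $\{0\}$, or $\{n-1\}$, or a pair of consecutive
integers. For every $k\ge1$, the number $(k+c)^2-a^2$ is a nonzero
eigenvalue of $\Or$, and hence of $\Sp^n(2)$. It therefore equals
$(m^2-b^2)/4$ for some integers $m\ge0$ and $0\le b\le a$. Thus
$$0<3a^2\le(2k+2c)^2-m^2\le4a^2 .$$
But a positive difference $(2k+2c)^2-m^2$ is at least $4(k+c)-1$. This is
a contradiction for large $k$.
\end{proof}

\subsection{Quotients of the sphere}

Let $\Gamma\subset O(n+1)$ be a finite group, and let $m_k$ be the
dimension of the space of $\Gamma$-invariant spherical harmonics of degree
$k$. The spectrum of $\Sp^n/\Gamma$ on functions consists of the numbers
$(k+c)^2-c^2$, $k\ge0$, with multiplicities $m_k$. Following Ikeda
\cite{I}, we encode it in the generating function
\begin{equation}\label{molien}
F_\Gamma(z):=\sum_{k\ge0}m_kz^k
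=\frac{1-z^2}{|\Gamma|}\sum_{\gamma\in\Gamma}\frac1{\det(I-z\gamma)} .
\end{equation}
We also set
$$s(\Gamma)=\max_{\gamma\in\Gamma\setminus\{I\}}\dim\ker(\gamma-I).$$
The action on $\Sp^n$ is free exactly when $s(\Gamma)=0$. Otherwise the
singular set of $\Sp^n/\Gamma$ has dimension $s(\Gamma)-1$.

\begin{proposition}\label{alternative}
Suppose that $-I\in\Gamma$, and let $\Or$ be a closed orbifold
isospectral to $\Sp^n/\Gamma$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\Or=\Sp^n/G$, where $|G|=|\Gamma|$ and $s(G)=s(\Gamma)$.
\item[(b)] $\Or=M/G$, where $M$ is a Zoll sphere of length $\pi/j$ for
some integer $j\ge1$, and $|\Gamma|=(2j)^n|G|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $-I\in\Gamma$, we have $m_k=0$ for odd $k$. Hence \eqref{cluster}
holds with $T=\pi$ and $\epsilon=(-1)^c$, and $\Or$ is $\pi$-periodic. It
has dimension $n$ and volume $\omega_n/|\Gamma|$. Case (i) of Theorem
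\ref{structure} gives (b).

In case (ii), $\Or=\Sp^n(1/j)/G$. Every eigenvalue of $\Or$ then has the
form $j^2(m^2-c^2)$ with $m$ an integer. So the equation
$$(jm)^2-(k+c)^2=(j^2-1)c^2$$
has integer solutions with $k$ arbitrarily large. A nonzero integer is a
difference of two squares in only finitely many ways, and therefore $j=1$.

It follows that $|G|=|\Gamma|$ and $F_G=F_\Gamma$. Removing the identity
terms from \eqref{molien}, we obtain
$$\sum_{g\in G\setminus\{I\}}\frac1{\det(I-zg)}
=\sum_{\gamma\in\Gamma\setminus\{I\}}\frac1{\det(I-z\gamma)} .$$
All terms are positive for $0<z<1$. As $z\to1$, the left side is thus
comparable to $(1-z)^{-s(G)}$, and the right side to
$(1-z)^{-s(\Gamma)}$. Hence $s(G)=s(\Gamma)$.
\end{proof}

To exclude (b) when the action is free, we compare the singularities of
the two wave traces. We need the following property of $F_\Gamma$. The
idea of reading the orders of the elements of $\Gamma$ from the poles of
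this function is due to Ikeda \cite{I}.

\begin{lemma}\label{pole}
If $\Gamma$ acts freely on $\Sp^n$ and contains an element of order
$d\ge3$, then $F_\Gamma$ has a pole at $e^{2\pi i/d}$.
\end{lemma}

\begin{proof}
Put $\theta=2\pi/d$. Since the action is free, all eigenvalues of an
element of order $e$ are primitive $e$-th roots of unity. In particular, a
suitable power of the given element has the eigenvalue $e^{i\theta}$.

Let $\gamma$ be any element with this eigenvalue. It has order $d$, so its
eigenvalues are $e^{\pm i\theta_l}$, $1\le l\le c+1$, with
$\theta\le\theta_l<\pi$. For $z=e^{it}$ and $0<t<\theta$, we get
$$\frac{z^{c+1}}{\det(I-z\gamma)}
=\prod_{l=1}^{c+1}\frac1{2\cos t-2\cos\theta_l}>0 ,$$
and this quantity tends to $+\infty$ as $t$ increases to $\theta$. The
other terms of \eqref{molien} are holomorphic at $e^{i\theta}$, and
$1-e^{2i\theta}\ne0$. So $F_\Gamma$ is unbounded near $e^{i\theta}$.
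\end{proof}

\begin{theorem}\label{even}
Let $n\ge5$ be odd, and let $X=\Sp^n/\Gamma$ be a spherical space form
with $|\Gamma|$ even. Every closed orbifold isospectral to $X$ is a smooth
manifold of constant sectional curvature one, with fundamental group of
order $|\Gamma|$.
\end{theorem}

\begin{proof}
Let $\Or$ be such an orbifold. The group $\Gamma$ contains an involution,
and $-I$ is the only orthogonal involution without fixed points on
$\Sp^n$. So Proposition \ref{alternative} applies. In case (a) we have
$s(G)=s(\Gamma)=0$, which proves the theorem. Assume that (b) holds.

Write $\nu$ for the $2$-adic valuation. Then
\begin{equation}\label{valuation}
\nu(|\Gamma|)=n\,\nu(2j)+\nu(|G|)\ge n .
\end{equation}
A Sylow $2$-subgroup of $\Gamma$ has a unique involution, so it is cyclic
or generalized quaternion. In both cases it contains an element of order
$d=2^{\nu(|\Gamma|)-1}$, and $d\ge3$ by \eqref{valuation}.

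Consider the periodic distribution
$$W(t)=\sum_{\lambda\in\Spec_0(\Or)}e^{it\sqrt{\lambda+c^2}}
=\sum_{k\ge0}m_k\,e^{i(k+c)t}.$$
Its Abel means are the values of $z^cF_\Gamma(z)$ at $z=re^{it}$. By Lemma
\ref{pole}, they are unbounded at $t=2\pi/d$ as $r\to1$. Hence $W$ is not
smooth at $2\pi/d$.

On the other hand, the eigenfunctions of $\Or$ are the $G$-invariant
eigenfunctions of $M$. With $A=\sqrt{\Delta_M+c^2}$, this gives
$$W(t)=\frac1{|G|}\sum_{g\in G}\tr\big(g^*e^{itA}\big).$$
The operator $e^{itA}$ is a Fourier integral operator associated with the
geodesic flow. By the Poisson relation (\cite{DG}; see \cite{SU} for
orbifolds), $W$ can be singular at $t$ only if $\varphi_t(v)=dg(v)$ for
some $v\in SM$ and some $g\in G$. The flow commutes with $dg$, so this
equality implies $\varphi_{|G|t}(v)=v$. Since $M$ is a Zoll sphere of
length $\pi/j$, we get $|G|\,t\in(\pi/j)\Z$.

Taking $t=2\pi/d$, we find that $d$ divides $2j|G|$, that is,
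$$\nu(|\Gamma|)-1\le\nu(2j)+\nu(|G|).$$
Together with \eqref{valuation}, this yields $(n-1)\,\nu(2j)\le1$, which
is impossible.
\end{proof}

The same alternative gives information when the model is singular.

\begin{theorem}\label{singular}
Let $n\ge5$ be odd, and let $\Gamma\subset O(n+1)$ be a finite group which
contains $-I$ and whose order is not divisible by $2^n$. Assume that
$\Sp^n/\Gamma$ has singular points. Then every closed orbifold isospectral
to $\Sp^n/\Gamma$ has constant curvature one, and has a singular set of
the same dimension. In particular, no closed Riemannian manifold is
isospectral to $\Sp^n/\Gamma$.
\end{theorem}

\begin{proof}
Case (b) of Proposition \ref{alternative} would force $2^n$ to divide
$|\Gamma|$. So case (a) holds.
\end{proof}

We end with some consequences for spectral uniqueness.

\begin{corollary}\label{unique}
Let $n\ge5$ be odd. In the class of all closed Riemannian orbifolds, and
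up to isometry:
\begin{enumerate}
\item $\R P^n$ is determined by its spectrum on functions;
\item a spherical space form of dimension $n$ with fundamental group of
even order is isospectral to only finitely many orbifolds;
\item $\Sp^5$ is determined by its spectrum on functions;
\item $\Sp^n$ is determined by its spectra on $0$-, $1$- and $2$-forms.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (1) and (2) follow from Theorem \ref{even}. Indeed, $\{\pm I\}$
is the only subgroup of order two which acts freely, and $O(n+1)$ has
finitely many conjugacy classes of subgroups of a given finite order.

In (3) and (4), Theorem \ref{sphere} shows that the competitor is a simply
connected smooth manifold. It has constant curvature one, by Tanno's
theorem \cite{T} in the first case and by Patodi's theorem \cite{P} in the
second. Hence it is the round sphere.
\end{proof}

\begin{remark}
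The restriction $n\ne3$ comes only from (B). The restriction to odd
dimensions is more serious for this method, since (A) fails in even
dimensions \cite{ALR}.
\end{remark}

\end{document}
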